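# Permanent Classical Diffusion in a Pair of Coupled Quantum Rotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments with two pulsed, incommensurate optical lattices suggest that coupling two kicked quantum rotors restores classical diffusion. The evidence covers finite times, and scaling theory predicts that localization eventually returns. We prove that the diffusion can be permanent. For almost every pulse period and wavelength ratio, and at every kick strength, an arbitrarily small Hölder-continuous deformation of the second lattice makes the first rotor diffuse forever, with a Gaussian limit law. A deformation of bounded size brings the rate arbitrarily close to the classical one. For undeformed lattices we derive the classical energy growth rate exactly in a strong-driving limit. We also prove that, with pulses of finite duration, their energy grows at most as a power of the logarithm of time.

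---

Interference can halt the momentum diffusion of a chaotic system. This dynamical localization was discovered in the kicked rotor [1] and later observed with cold atoms [2]. Bourgain proved it for a single rotor with weak sinusoidal kicks, outside a small set of periods and quasimomenta [3]. Shi and Wen recently removed the weak-coupling assumption for the nearest-neighbor version of the associated lattice model [4].

Noise and repeated measurements restore diffusion [5–7], but both require an outside agent. Adachi, Toda and Ikeda proposed that a second rotor is enough [8]. Gadway, Reeves, Krinner and Schneble tested this with a condensate in two incommensurate lattices [9]. They observed diffusion over 40 kicks, followed it numerically for about $10^3$ break times, and found a simulated rate approaching the classical one at strong driving.

Whether such diffusion can last is a separate question. Two rotors correspond to a two-dimensional disordered lattice, for which scaling theory [10] and studies of coupled rotors [11] predict eventual localization. A proof of pure-point spectrum for the planar Anderson model has been announced [12], but it uses independent site energies. To our knowledge, normal diffusion at all times has not been proved for a closed pair of rotors with quadratic kinetic energy.

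In this paper we give such a proof. We keep the kinetic energy of Ref. [9], the strictly periodic kicks and the sinusoidal first lattice. We change only the shape of the second lattice. We then prove two results for the undeformed system, which show how classical diffusion arises there and why it must end in the apparatus. Full proofs are in the Supplementary Material.

The states $|m,n\rangle$ have momentum $p=m+\eta n+\beta$ in two-photon recoils of the first lattice. Here $\eta>0$ is the ratio of wave numbers and $\beta$ is the initial momentum. With $\theta_1,\theta_2$ conjugate to $m,n$, one period is described by

$$
U=e^{-i[k_1\cos\theta_1+V_2(\theta_2)]}\,e^{-i\kappa p^2/2},\qquad V_2(\theta)=k_2\cos\theta+W(\theta). \tag{1}
$$

The parameter $\kappa>0$ is the scaled period, and $k_i=K_i/\kappa$ are the pulse areas. Reference [9] has $W=0$. The rotors interact only through the term $\kappa\eta mn$ in the kinetic phase. We write $\langle\cdot\rangle_N$ for expectations in the state $U^N|0,0\rangle$.

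As in Ref. [9], the classical reference dynamics is obtained by measuring the momentum after each kick. Then $m$ performs a random walk with step probabilities $J_l(k_1)^2$ and variance $k_1^2/2$ per step. The energy $\varepsilon_N=4\langle p^2\rangle_N$ grows at the rate $\mathcal D_c=2(k_1^2+\eta^2k_2^2)$.

We call the driving *off-resonant* if, for some $c_0>0$ and all nonzero integer triples $l=(l_0,l_1,l_2)$,

$$
\operatorname{dist}\!\Big(\frac{\kappa}{4\pi}(l_0+l_1\eta+l_2\eta^2),\,\mathbb Z\Big)\ge c_0|l|^{-4}. \tag{2}
$$

The analytic surface $\kappa(1,\eta,\eta^2)$ lies in no plane. By the Kleinbock–Margulis theorem, almost none of its points are very well approximable [13]. Hence (2) holds for almost every $(\kappa,\eta)$.

**Theorem 1 (permanent diffusion).** *There are absolute constants $\alpha,\zeta>0$ with the following property. Assume (2), and let $k_1>0$, $k_2\ge0$ and $\delta>0$. Then there are a real $2\pi$-periodic function $W\in C^\alpha$ and a number $\sigma>0$ such that, for almost every $\beta$,*

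$$
\langle m^2\rangle_N=\sigma^2N+O(N^{1-\zeta}),\qquad 
\lim_{N\to\infty}\big\langle e^{i\xi m/\sqrt N}\big\rangle_N=e^{-\sigma^2\xi^2/2}\quad(\xi\in\mathbb R). \tag{3}
$$

*In addition, one may require either of the following:*

*(a) $\|W\|_{C^\alpha}<\delta$;*

*(b) $\max|W|\le2$ and $|\sigma^2-k_1^2/2|<\delta$.*

Equation (3) concerns one fixed unitary operator acting on one pure state, with no average over noise or disorder. The coupling is essential. Without the term $\kappa\eta mn$, the operator (1) factorizes and $m$ is unaffected by $W$. In the parameter range of Ref. [3], $\langle m^2\rangle_N$ then stays bounded.

The proof uses a hierarchy of ever finer and weaker gratings. Diffraction from one of them changes $n$ by a large amount. Through the coupling, this changes the linear term of the kinetic phase, as if the quasimomenta had been reset at random. A single grating imitates such resets only for a finite time. We arrange that the next grating takes over before the previous one fails, and we show that the diffusion constants of successive stages converge.

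Several of these ideas have precedents. Small chaotic systems have been studied as substitutes for a heat bath [14]. Constructions by successive approximation are familiar from ergodic theory and from Casati and Guarneri's work on the kicked rotor [15]. Nonsmooth kicks produce long-range hopping, which can defeat localization [16], so Theorem 1 does not conflict with short-range scaling theory. The new point is that a rotor whose own kick is analytic acquires *normal* diffusion at all times.

The theorem has limitations. The deformation depends on $(\kappa,\eta)$, and our exponent $\alpha$ is very small. The function $W$ is too rough to leave the second rotor with finite kinetic energy, so (3) describes the first rotor only. Truncating the hierarchy restores finite energy and reproduces the diffusion for a time that grows as a power of the bound on the lattice slope.

We next turn to sinusoidal lattices. At a Talbot resonance of the second lattice, the limit of strong driving can be solved exactly, including the total energy.

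**Theorem 2 (the classical rate).** *Let $W=0$, $k_1>0$, $\eta$ be irrational, and $\kappa\eta^2\in4\pi\mathbb Z$. For all but countably many $\beta$, and for every $N$, the distribution of $m$ tends to that of the classical walk as $k_2\to\infty$. Moreover,*

$$
\lim_{N\to\infty}\ \lim_{k_2\to\infty}\frac{\varepsilon_N}{N\mathcal D_c}=1. \tag{4}
$$

Here too the coupling is responsible. Without it, the second rotor obeys $\langle n^2\rangle_N\le k_2^2/[2\sin^2(\kappa\eta\beta/2)]$ at all times [17].

Finally, both the experiment and the simulations of Ref. [9] use rectangular pulses. If these occupy a fraction $f\in(0,1]$ of the period, the evolution operator is

$$
U_f=e^{-i(1-f)\Phi}e^{-i(f\Phi+V)},\qquad \Phi=\kappa p^2/2,\quad V=k_1\cos\theta_1+k_2\cos\theta_2. \tag{5}
$$

**Theorem 3 (finite pulses).** *Assume (2). For every $k_1,k_2,\beta$ and $f\in(0,1]$, there is a constant $C$ such that the evolution (5) satisfies $\varepsilon_N\le C(\log N)^{36}$ for all $N\ge2$.*

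The asymptotic diffusion rate is therefore zero at every lattice depth, however short the pulses are. The physical origin is the momentum boundary known for a single lattice [18]. Logarithmic bounds are also known for spatially periodic potentials that are smooth in time [19], and our proof follows the idea of isolating resonant sites used there. Theorem 3 covers incommensurate lattices, where each momentum interval contains infinitely many modes, and discontinuous driving.

To conclude, two coupled quantum rotors suffice for one of them to diffuse forever at nearly the classical rate. With sinusoidal lattices, the classical rate emerges exactly in a strong-driving limit, while finite pulses make off-resonant diffusion transient. We have not settled the infinite-time behavior for ideal sinusoidal $\delta$-kicks of fixed large strength, where localization remains the expectation.

---

# Supplementary Material

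We write $\mathbf n=(m,n)$ and use the maximum norm on vectors. The circle $\mathbb T=\mathbb R/2\pi\mathbb Z$ carries its normalized measure. Positive constants $c,C$ may change from line to line.

## DIFFUSION UNDER RANDOM RESETS

Up to a constant, the kinetic phase is $D(\mathbf n)+\mathbf x\cdot\mathbf n$, where $D=\kappa(m+\eta n)^2/2$ and $\mathbf x=\kappa\beta(1,\eta)$. As an auxiliary model, we let the free flight preceding kick $t$ have its own vector $\mathbf x_t\in\mathbb T^2$.

A *reset* after kick $t$ adds one independent, uniformly distributed vector to all $\mathbf x_{t'}$ with $t'>t$. Resets *at rate $s$* occur independently after each kick with probability $s$.

Only the first lattice changes $m$, and $\|e^{um}e^{-ik_1\cos\theta_1}e^{-um}\|=e^{k_1\sinh|u|}$. Take $u=\pm1/t$. For any $V_2$ and any sequence $\mathbf x_t$, an evolution over $t$ kicks from a momentum eigenstate then satisfies

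$$
\langle|\Delta m|^q\rangle\le Ct^q,\qquad q=1,2,3,4. \tag{S1}
$$

**Lemma 1.** *Let $V_2$ be continuous. Start from a constant sequence $\mathbf x_t=\mathbf x$ and apply resets at rate $s\in(0,1]$. There is $\sigma=\sigma(V_2,s)$, independent of $\mathbf x$, such that the averaged distribution of $m$ after $N$ kicks obeys*

$$
\begin{aligned}
\big|\mathbb E\,m^2/N-\sigma^2\big|&\le Cs^{-6}N^{-1/4},\\
\big|\mathbb E\,e^{i\xi m/\sqrt N}-e^{-\sigma^2\xi^2/2}\big|&\le C(1+|\xi|^3)s^{-6}N^{-1/4}.
\end{aligned} \tag{S2}
$$

*Moreover $\sigma^2\ge cs^3$, and $\sigma^2=k_1^2/2$ if $s=1$. The constants depend only on $k_1$.*

*Proof.* Call flight $t$ *isolated* if resets follow both kick $t-1$ and kick $t$. Given the reset times, its vector $\mathbf x_t$ is uniform and independent of all the others. Averaging over it erases the off-diagonal elements of the density matrix, so it acts as a measurement of $\mathbf n$.

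Let $t_0<t_1<\cdots$ be the isolated flights. Put $L_i=t_i-t_{i-1}$, and let $Y_i$ be the change of the measured $m$ over this cycle. Translating $\mathbf n$ changes the evolution within a cycle only by an overall phase and a common shift of the $\mathbf x_t$. That shift preserves their joint law. Different cycles use independent vectors, so the pairs $(L_i,Y_i)$ are independent and identically distributed.

Considering disjoint pairs of kicks gives $\mathbb P(L_1>2l)\le(1-s^2)^l$. Together with (S1), this yields

$$
\mathbb EL_1^q+\mathbb E|Y_1|^q\le Cs^{-2q},\qquad q\le4.
$$

We claim that $\mathbb EY_1=0$. Condition on the reset times, and let $\mathcal U$ be the evolution from the start of a cycle to just before one of its kicks. Translation covariance and unitarity give

$$
\sum_{\mathbf a}\mathbb E\,\mathcal U(\mathbf a+\mathbf h,0)\overline{\mathcal U(\mathbf a,0)}
=\sum_{\mathbf a}\mathbb E\,\mathcal U(\mathbf h,-\mathbf a)\overline{\mathcal U(0,-\mathbf a)}=\delta_{\mathbf h,0}.
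$$

Thus the mean force $k_1\sin\theta_1$ vanishes at every kick, which proves the claim.

Set $\sigma^2=\mathbb EY_1^2/\mathbb EL_1$. With probability $s$ we have $L_1=1$, and then $Y_1$ has variance $k_1^2/2$. This gives both assertions about $\sigma^2$.

Let $S_i=Y_1+\dots+Y_i$, let $\mu=\min\{i:t_i>N\}$, and put $\bar\mu=\lfloor N/\mathbb EL_1\rfloor$. The value of $m$ after $N$ kicks differs from $S_\mu$ only through the initial segment and the cycle in progress. We realize the partial and complete increments of that cycle on one probability space, conditionally independent given the reset times. The pair argument above bounds the root-mean-square length of both segments by $Cs^{-2}$. Hence

$$
\mathbb E(m-S_\mu)^2+\mathbb E(t_\mu-t_0-N)^2\le Cs^{-4}.
$$

Since $\mu\le N$ is a stopping time, Wald's identity gives $\mathbb E(t_\mu-t_0-\mu\,\mathbb EL_1)^2\le Cs^{-4}N$. Therefore $\mathbb E|\mu-\bar\mu|\le Cs^{-2}\sqrt N$. Orthogonality of martingale increments gives $\mathbb E(S_\mu-S_{\bar\mu})^2=\mathbb EY_1^2\,\mathbb E|\mu-\bar\mu|$. Altogether,

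$$
\mathbb E(m-S_{\bar\mu})^2\le Cs^{-6}\sqrt N .
$$

Finally, $\mathbb ES_{\bar\mu}^2=\sigma^2N+O(s^{-4})$. A third-order Taylor expansion shows that the characteristic function of $S_{\bar\mu}/\sqrt N$ differs from the Gaussian one of equal variance by at most $C|\xi|^3s^{-6}N^{-1/2}$. These estimates imply (S2). ∎

The uniformity of Lemma 1 in $V_2$ is what allows it to be applied at every stage of the construction.

## A STATIC GRATING THAT IMITATES RESETS

Call a random sequence $\mathbf x_t=(x_{t,1},x_{t,2})$ *admissible* if every sum $x_{t+1,2}+\dots+x_{t',2}$, with $t<t'$, is uniform on $\mathbb T$.

**Lemma 2.** *Assume (2). There is an absolute constant $A_0$ such that, for every sufficiently large integer $T$, there is a random function $w$ on $\mathbb T$ with $|w|\le1$, $\operatorname{Lip}w\le T^{A_0}$, and the following property.*

*Let $\operatorname{Lip}V_2\le T$, $0<a\le\pi/2$ and $N\le T$. Let $(\mathbf x_t)$ be admissible and independent of $w$. Given $(\mathbf x_t)$, define two distributions of $m$ after $N$ kicks:*

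- *$P$, for the second lattice $V_2+aw$;*
- *$Q$, for the second lattice $V_2$, averaged over additional resets at rate $\sin^2a$.*

*Then*

$$
\mathbb E\sum_m|P(m)-Q(m)|\le CT^{-6}. \tag{S3}
$$

*Proof.* Set

$$
r=T^{16},\qquad R=T^2r,\qquad M=T(2R+1)^2,\qquad H=M^8 .
$$

*Step 1: choice of the harmonic.* For an integer $\Lambda$, define modulo $2\pi$

$$
\mathbf g=\kappa\eta\Lambda(1,\eta),\qquad\gamma=\kappa\eta^2\Lambda^2/2 .
$$

Consider the mean of $e^{i(l_1g_1+l_2g_2+l_3\gamma)}$ over $X<\Lambda\le2X$, for a nonzero integer triple $l$. If $l_3=0$, it is a geometric sum, bounded by $C|l|^4/X$ because of (2). If $l_3\ne0$, van der Corput's inequality with $X^{1/5}$ shifts and (2) bound its squared modulus by $C|l|^4X^{-1/5}$.

By the Erdős–Turán–Koksma inequality [20], the points $(\mathbf g,\gamma)$ therefore have discrepancy at most $CX^{-c}$ in $\mathbb T^3$, with $c$ absolute. Taking $X$ to be a large absolute power of $H$, we find $\Lambda>2Tr$ with

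$$
|\gamma|\le H^{-5},\qquad\Big|\mathbf g-\frac{2\pi}{50R^2}(1,5R)\Big|\le H^{-5}. \tag{S4}
$$

For an integer vector $\mathbf b$ with $0<|\mathbf b|\le2R$, we have $1\le|b_1+5Rb_2|\le12R^2$. Hence the points $\mathbf g\cdot\mathbf B$, for integer $|\mathbf B|\le R$, are more than $2\pi/H$ apart on $\mathbb T$.

*Step 2: the grating.* Divide $\mathbb T$ into $H$ equal cells and give each an independent fair sign. Let $h$ equal that sign on the cell, except within $2\pi/H^2$ of the cell's ends, where it falls linearly to zero. Put $w(\theta)=h(\Lambda\theta)$. Then $\operatorname{Lip}w\le\Lambda H^2\le T^{A_0}$.

*Step 3: an effective third rotor.* Replace $e^{-i(k_1\cos\theta_1+V_2)}$ by its Fejér mean $G$ of degree $r$ in each variable. We have $|G|\le1$. For $T\ge k_1$, the uniform error is at most $CTr^{-1/2}$. Over $T$ kicks the state therefore changes by at most $CT^{-6}$.

Record the momentum supplied by the grating separately as $\Lambda\nu$, and let $\varphi$ be conjugate to $\nu$. Thus $G$ acts on $\mathbf n$ and $e^{-iah(\varphi)}$ acts on $\nu$. Since $|\mathbf n|\le Tr<\Lambda/2$, the map $|m,n,\nu\rangle\mapsto|m,n+\Lambda\nu\rangle$ is an isometry on all states that occur. This description is therefore exact, with kinetic phase

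$$
D(\mathbf n)+\mathbf x_t\cdot\mathbf n+\nu(\Lambda x_{t,2}+\mathbf g\cdot\mathbf n)+\gamma\nu^2 .
$$

After $t$ kicks the state satisfies $\|\nu\psi_t\|\le tH^2$. Using $|e^{-iy}-1|\le\sqrt{2|y|}$ and (S4), we may drop $\gamma\nu^2$ at a total cost of $CT^2H^{-1/2}\le CT^{-6}$.

Each flight now merely translates $\varphi$. Let $\mathbf n_t$ be the momentum during flight $t$ along a path, and put

$$
\Omega_t=\Lambda\sum_{t<t'\le N}x_{t',2},\qquad\mathbf B_t=\sum_{t<t'\le N}\mathbf n_{t'},\qquad|\mathbf B_t|\le R .
$$

The final state is the finite sum

$$
\psi_N(\mathbf n,\varphi)=\sum_{\text{paths ending at }\mathbf n}\mathcal A(\text{path})\prod_{t=1}^N e^{-iah(\varphi-\Omega_t-\mathbf g\cdot\mathbf B_t)}, \tag{S5}
$$

where $\mathcal A$ is the path amplitude without the grating. Define $F_m(\varphi)=\sum_n|\psi_N(m,n,\varphi)|^2$. Up to an $\ell^1$ error $CT^{-6}$, we have $P(m)=\int F_m$.

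We need the pointwise bound

$$
\sum_mF_m(\varphi)\le M. \tag{S6}
$$

To prove it, fix $\varphi$ and set $\Psi_t(\mathbf n,\mathbf B)=\psi_t(\mathbf n,\varphi-\Omega_t-\mathbf g\cdot\mathbf B)$. One period acts on $\Psi$ by the shift $\mathbf B\mapsto\mathbf B+\mathbf n$, by phases, and by $G$. It is thus a contraction on $\ell^2(\mathbb Z^4)$. The values $\Psi_N(\cdot,0)$ depend only on the initial values $\Psi_0(\mathbf n,\mathbf B)=\delta_{\mathbf n,0}$ with $|\mathbf B|\le R$. These have squared norm $(2R+1)^2\le M$.

*Step 4: the average over signs.* Formula (S5) samples $h$ only at the $M$ points $\varphi-\Omega_t-\mathbf g\cdot\mathbf B$, with $1\le t\le N$ and $|\mathbf B|\le R$. Points with equal $t$ are more than a cell length apart by Step 1. For $t\ne t'$, admissibility makes $\Omega_t-\Omega_{t'}$ uniform. Hence all the points are so separated, except for sequences $(\mathbf x_t)$ of probability at most $2M^2/H$. Those sequences contribute at most $4M^2/H$ to (S3).

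Fix a separated sequence. Outside a set of $\varphi$ of measure at most $2M/H$, no point lies on a ramp of $h$. The sampled values are then independent signs. Averaging over them multiplies the interference term of two paths by

$$
\prod_t\big(1-\sin^2a\;\mathbf 1[\mathbf B_t\ne\mathbf B'_t]\big). \tag{S7}
$$

On the other hand, a reset by $\mathbf y$ after kick $t$ multiplies a path amplitude by $e^{-i\mathbf y\cdot\mathbf B_t}$. Averaging over resets at rate $\sin^2a$ produces exactly (S7). Using (S6) on the exceptional $\varphi$, and undoing the Fejér approximation in the reset model, we obtain

$$
\sum_m\Big|\mathbb E_h\!\int F_m-Q(m)\Big|\le CM^2/H+CT^{-6}.
$$

*Step 5: a single grating suffices.* The variables $F_m(\varphi)$ and $F_m(\varphi')$ are independent unless their sampled points share a cell. For fixed $\varphi$, this happens on a set of $\varphi'$ of measure at most $2M^2/H$. By (S6),

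$$
\operatorname{Var}_h\int F_m\le 2M^4/H .
$$

At most $2Tr+1\le M$ values of $m$ occur. The expected total deviation from the mean is therefore at most $\sqrt2M^3H^{-1/2}=\sqrt2/M$. Together with Step 4, this proves (S3). ∎

## PROOF OF THEOREM 1

Fix an integer $A\ge\max(A_0+1,1000)$ and a large integer $T_0$. For $j\ge1$ put

$$
T_j=T_{j-1}^A,\qquad a_j=T_{j-1}^{-1/100}.
$$

In case (b), replace $a_1$ by $\pi/2$. Let $w_j$ be independent gratings from Lemma 2 with $T=T_j$, and define

$$
W=\sum_{j\ge1}a_jw_j,\qquad V^{(j)}=k_2\cos\theta+\sum_{i<j}a_iw_i .
$$

For large $T_0$ we have $\operatorname{Lip}V^{(j)}\le T_j$. With $\alpha=1/(200AA_0)$, interpolation gives

$$
\|w_j\|_{C^\alpha}\le3T_j^{A_0\alpha}=3T_{j-1}^{1/200}.
$$

Hence $W\in C^\alpha$, and the size bound in (a) or (b) holds for large $T_0$.

Draw $\beta$ uniformly from an interval of length $2\pi/(\kappa\eta)$. The constant sequence $\mathbf x_t=\kappa\beta(1,\eta)$ is then admissible. It remains so after independent resets are added. For $N\le T_j$ we make three replacements.

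1. Discard all gratings beyond $j+1$. This changes the state by at most $CT_ja_{j+2}\le CT_j^{-9}$.
2. Condition on $w_1,\dots,w_j$, and use Lemma 2 to replace grating $j+1$ by resets.
3. Condition on $w_1,\dots,w_{j-1}$, include those resets in $(\mathbf x_t)$, and use Lemma 2 to replace grating $j$ by further resets.

The result is the model of Lemma 1 with second lattice $V^{(j)}$ and rate

$$
s_j=1-\cos^2a_j\cos^2a_{j+1}\ge a_j^2/3 .
$$

Let $Q_{j,N}$ be its distribution of $m$, and let $P_N$ be the true distribution. By the triangle inequality and convexity, $\mathbb E\|P_N-Q_{j,N}\|_1\le CT_j^{-6}$. Markov's inequality and a union bound over $N$ show that

$$
\max_{N\le T_j}\|P_N-Q_{j,N}\|_1\le T_j^{-4} \tag{S8}
$$

fails with probability at most $C/T_j$.

Apply the Borel–Cantelli lemma and Fubini's theorem on countably many $\beta$ intervals covering $\mathbb R$. For almost every $W$, (S8) then holds for almost every $\beta$ and all sufficiently large $j$. Since $\sum_jC/T_j<1$ for large $T_0$, we can fix such a $W$ for which, in addition, (S8) holds for *all* $j\ge1$ at some $\beta_*$.

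Whenever (S8) holds, the Cauchy–Schwarz inequality and (S1) give

$$
\sum_mm^2|P_N(m)-Q_{j,N}(m)|\le CN^2T_j^{-2}\le C. \tag{S9}
$$

Put $\sigma_j=\sigma(V^{(j)},s_j)$, which does not depend on $\beta$. At $\beta_*$ and $N=T_j$, stages $j$ and $j+1$ both approximate the same true distribution. Equations (S2) and (S9) therefore imply

$$
|\sigma_{j+1}^2-\sigma_j^2|\le Ca_{j+1}^{-12}T_j^{-1/4}\le CT_j^{-1/10}.
$$

Thus $\sigma_j^2$ converges to a limit $\sigma^2$, with $|\sigma^2-\sigma_j^2|\le CT_j^{-1/10}$.

In case (a), $\sigma_1^2\ge cT_0^{-6/100}$, which exceeds $CT_1^{-1/10}$ for large $T_0$. Hence $\sigma>0$. In case (b), $s_1=1$ and $\sigma_1^2=k_1^2/2$. For large $T_0$, $\sigma^2$ is then positive and within $\delta$ of this value.

Finally, take any $\beta$ for which (S8) holds eventually. For large $j$ and $T_{j-1}\le N\le T_j$, equations (S2) and (S9) give

$$
\big|\langle m^2\rangle_N/N-\sigma^2\big|\le CT_{j-1}^{-1/10}\le CN^{-1/(10A)}.
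$$

By (S2) and (S8), the characteristic function differs from $e^{-\sigma^2\xi^2/2}$ by at most $C(1+|\xi|^3)N^{-1/(10A)}$. This proves (3) with $\zeta=1/(10A)$. ∎

## PROOF OF THEOREM 2

Put $g=\kappa\eta$ and $\omega=\kappa\eta\beta$. The hypotheses make $g/2\pi$ irrational and $e^{-i\kappa\eta^2n^2/2}=1$. Each flight therefore translates $\theta_2$ by $\omega+gm$. As in (S5),

$$
\psi_N(m,\theta_2)=\sum_{\text{paths ending at }m}\mathcal A\;e^{-ik_2\operatorname{Re}(e^{-i\theta_2}Z)},
$$

$$
Z=\sum_{t=1}^Ne^{iu_t},\qquad u_t=(N-t)\omega+g\sum_{t<t'\le N}m_{t'} .
$$

Here $m_1=0$, $m_{N+1}=m$, and $|\mathcal A|=\prod_t|J_{m_{t+1}-m_t}(k_1)|$. The amplitudes are absolutely summable and independent of $k_2$.

Two different paths with the same endpoint differ in at least one of the sums $\sum_{t<t'\le N}m_{t'}$. Since $g/2\pi$ is irrational, $Z-Z'$ is then a nonzero polynomial in $e^{i\omega}$. After excluding countably many $\beta$, it is nonzero for every such pair and every $N$.

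For these pairs, the integral of $e^{-ik_2\operatorname{Re}[e^{-i\theta}(Z-Z')]}$ against a fixed trigonometric polynomial is a finite combination of Bessel functions of $k_2|Z-Z'|$. It tends to zero as $k_2\to\infty$. By dominated convergence, only equal paths survive in $\int|\psi_N|^2$ and in $k_2^{-2}\int|\partial_{\theta_2}\psi_N|^2$.

This proves convergence to the classical walk. It also gives $\langle n^2\rangle_N/k_2^2\to\frac12\mathbb E|Z|^2$, where the expectation is over that walk. By (S1), $\langle m^2\rangle_N$ is bounded uniformly in $k_2$. Hence $\varepsilon_N/\mathcal D_c\to\mathbb E|Z|^2$.

One step of the walk has characteristic function $\chi(y)=J_0(2k_1\sin(y/2))$, and $|\chi(y)|<1$ for $y\notin2\pi\mathbb Z$. Independence of the steps gives, for $l\ge1$,

$$
\big|\mathbb E\,e^{i(u_t-u_{t+l})}\big|=|\chi(lg)|^t\prod_{q=1}^{l-1}|\chi(qg)| .
$$

Of two consecutive multiples of $g$, at least one lies at distance $\frac12\operatorname{dist}(g,2\pi\mathbb Z)$ or more from $2\pi\mathbb Z$. The product therefore decays exponentially in $l$. By dominated convergence, the sum of the right-hand side over $l$ tends to zero as $t\to\infty$. Thus $\mathbb E|Z|^2=N+o(N)$, which is (4). ∎

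## PROOF OF THEOREM 3

*Pulses are weak at high momentum.* We use the submultiplicative norm

$$
\|O\|_*=\sup_{\mathbf n}\sum_{\mathbf n'}|O(\mathbf n,\mathbf n')|e^{|\mathbf n-\mathbf n'|}.
$$

Write $U_f=e^{-i\Phi}S(1)$, where $S(0)=1$, $S'(u)=-iV(u)S(u)$ and $V(u)=e^{iuf\Phi}Ve^{-iuf\Phi}$. Then $\|S(u)\|_*\le e^{\|V\|_*}$ on $[0,1]$. With $I(u)=\int_0^uV(v)\,dv$, integration by parts gives

$$
S(1)-1=-iI(1)S(1)+\int_0^1I(u)V(u)S(u)\,du .
$$

Row $\mathbf n$ of $V(u)$ has four entries. Up to sign, they oscillate at the frequencies $f\kappa(p\pm\frac12)$ and $f\kappa\eta(p\pm\frac\eta2)$. Consequently, for large $|p(\mathbf n)|$,

$$
\sum_{\mathbf n'}\big|(U_f-e^{-i\Phi})(\mathbf n,\mathbf n')\big|e^{|\mathbf n-\mathbf n'|}\le\frac{C_1}{|p(\mathbf n)|}. \tag{S10}
$$

*Resonant sites are sparse.* Let $N$ be large, $\ell=4\lceil10\log N\rceil$ and $p_*=C_2\ell^{18}$. Fix $z$ with $|z|=e^{1/N}$. Call $\mathbf n$ *resonant* if $|e^{-i\Phi(\mathbf n)}-z|<2C_1/p_*$. We claim that, for large $C_2$, a square of radius $4\ell$ contains at most three resonant sites.

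Four such sites would contain a minimal affinely dependent subset. By Cramer's rule there are nonzero integers $b_i=O(\ell^2)$ on that subset with $\sum b_i=0$ and $\sum b_i\mathbf n_i=0$. Then

$$
\sum b_i\Phi(\mathbf n_i)=\frac\kappa2(l_0+l_1\eta+l_2\eta^2),\qquad l=\sum b_i\,(m_i^2,\,2m_in_i,\,n_i^2).
$$

The triple $l$ is unchanged by translating the sites, so $|l|\le C\ell^4$. It is nonzero, because a product of two affine functions can be chosen to vanish at all but one point of the subset.

By (2), the sum lies at least $c\ell^{-16}$ from $2\pi\mathbb Z$. Resonance and $\sum b_i=0$ place it within $C\ell^2/p_*$ of $2\pi\mathbb Z$. For large $C_2$ these bounds contradict each other, which proves the claim.

*The resolvent is small at high momentum.* Let $\psi=(U_f-z)^{-1}|0,0\rangle$, so that $\|\psi\|\le N$. Fix $\mathbf n_0$ with $|p(\mathbf n_0)|\ge2p_*$. The square of radius $4\ell$ around it lies in $|p|\ge p_*$ and excludes the origin. At least one of the four frames

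$$
\mathcal F=\{j\ell<|\mathbf n-\mathbf n_0|\le(j+1)\ell\},\qquad j=0,1,2,3,
$$

contains no resonant site. On this frame, (S10) gives

$$
|\psi(\mathbf n)|\le\tfrac12\sup_{\mathbf n'}e^{-|\mathbf n-\mathbf n'|}|\psi(\mathbf n')|.
$$

Iteration yields $|\psi(\mathbf n)|\le Ne^{-\operatorname{dist}(\mathbf n,\mathcal F^c)}$.

Let $\Pi$ project onto the square of radius $(j+\frac12)\ell$ around $\mathbf n_0$. On the range of $\Pi$,

$$
\Pi\psi=-(\Pi U_f\Pi-z)^{-1}\,\Pi U_f(1-\Pi)\psi .
$$

The inverse has norm at most $N$, since $\Pi U_f\Pi$ is a contraction. Every hop into the square either has length at least $\ell/4$ or starts at least $\ell/4$ from $\mathcal F^c$. Each component of $\Pi U_f(1-\Pi)\psi$ is therefore at most $CNe^{-\ell/4}$, and

$$
|\psi(\mathbf n_0)|\le C\ell N^2e^{-\ell/4}\le C\ell N^{-8}.
$$

This bound is uniform on the circle $|z|=e^{1/N}$. Cauchy's formula gives the same bound, up to a constant, for $|U_f^N(\mathbf n_0,0)|$.

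We also have $|U_f^N(\mathbf n,0)|\le\|U_f\|_*^Ne^{-|\mathbf n|}$. Sites with $|\mathbf n|>C_3N$ thus contribute $O(1)$ to $\langle p^2\rangle_N$ for large $C_3$. The remaining sites with $|p|\ge2p_*$ contribute $O(\ell^2N^{-12})$. Hence

$$
\langle p^2\rangle_N\le4p_*^2+O(1)\le C(\log N)^{36}.\qquad∎
$$
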